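\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lo}{\mathbb{L}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Cs}{\mathcal{C}_s}
\newcommand{\tF}{\tilde F}
\newcommand{\ha}{\hat\alpha}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[Genuine Conformal Deformations in Codimension Two]
{A Short Proof of the Classification of Hypersurfaces with Genuine
Conformal Deformations in Codimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chion and Tojeiro classified the hypersurfaces $f\colon M^n\to\R^{n+1}$ that
have a principal curvature of multiplicity $n-2$, are nowhere Cartan
hypersurfaces, and can be genuinely conformally deformed in $\R^{n+2}$. We give
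a short proof of their theorem. A deformation is encoded by a flat connection
over the two-parameter congruence of hyperspheres enveloped by $f$, and the
second order equation in the classification comes from evaluating its curvature
on a single vector field. The original proof requires $n\geq 6$; ours extends
to $n=5$.
\end{abstract}

\maketitle

\section{Introduction}

The local theory of deformable Euclidean hypersurfaces was founded by Sbrana
\cite{Sb} and Cartan \cite{Ca16} in the isometric case, and by Cartan
\cite{Ca17} in the conformal one. A hypersurface $f\colon M^n\to\R^{n+1}$
without conformally flat points is now called a \emph{Cartan hypersurface} if
some conformal immersion $g\colon M^n\to\R^{n+1}$ is conformally congruent to
$f$ on no open subset. Recent treatments of the two theories are given in
\cite{DFT98}, \cite{DT00} and \cite{DT19}.

In higher codimension one discards the deformations that are inherited from a
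larger submanifold. This leads to the genuine deformations of Dajczer and
Florit \cite{DF04}, whose conformal version is due to Florit and Tojeiro
\cite{FT}. For a hypersurface $f$, a conformal immersion
$\tilde f\colon M^n\to\R^{n+2}$ is a \emph{genuine conformal deformation} if on
no open subset it has the form $h\circ f$, with $h$ a conformal immersion of an
open subset of $\R^{n+1}$ into $\R^{n+2}$.

Dajczer, Florit and Tojeiro \cite{DFT13} described the hypersurfaces of rank two
with genuine isometric deformations in $\R^{n+2}$, and Guajardo \cite{Gu}
studied generic hypersurfaces of higher rank. The conformal counterpart of
\cite{DFT13} was obtained by Chion and Tojeiro \cite[Theorem~7.1]{CT}. They
showed that, Cartan hypersurfaces aside, the deformations of a hypersurface
with a principal curvature of multiplicity $n-2$ are governed by a set $\Cs$
attached to the congruence of hyperspheres $s$ that it envelops. Their proof,
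the only one we know, starts with a case analysis based on the Main Lemma for
flat bilinear forms. It then encodes a deformation by two tensors and a one-form
on $M^n$ subject to nine conditions, and transfers these to $s$. The equation
$Q(\rho)=0$ that defines $\Cs$ results from a long computation that is left to
the reader.

Here we give a shorter proof, which rests on three observations. First, after
one term is subtracted from the second fundamental form of a deformation, the
Gauss equation determines its shape in a few lines. This is done in
Section~\ref{s:light}, together with one lemma on compositions that disposes of
all the nongenuine cases. Second, a deformation amounts to replacing the line
bundle $\R s$ in the splitting $\Lo^{n+3}=s^\perp\oplus\R s$ by a plane bundle
$P$, so that the sum is still flat. This construction is described in
Section~\ref{s:pair}, and Section~\ref{s:red} shows that every genuine
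deformation arises from it. The Gauss, Codazzi and Ricci equations therefore
have to be solved only on a surface. Third, $P$ has a distinguished section
whose covariant derivative is given by the first derivatives of $\rho$. The
Ricci equation applied to that section is $Q(\rho)=0$, as we show in
Section~\ref{s:C}. The theorem is stated and proved in Section~\ref{s:class}.

The theorem is printed in \cite{CT} with no condition on $n$, but the proof of
its direct statement relies on \cite[Proposition~3.5]{CT}, which assumes
$n\geq6$. We prove the direct statement for $n\geq 6$ and the converse for
$n\geq3$. A final subsection, not needed for the rest, adds the case $n=5$. We
make no claim about the direct statement for $n\leq4$.

Several ingredients come from earlier work. The set $\Cs$, the tensors $D_\xi$
and the plan of passing to a surface are from \cite{DFT13} and \cite{CT}. The
maximal rank argument in Lemma~\ref{l:alg} is Moore's \cite{Mo}. The proof of
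Proposition~\ref{p:structure}(ii) parallels the isometric result
\cite[Proposition~7]{DF04b}. Treating a sphere congruence as a bundle with
connection is the viewpoint of Burstall and Calderbank \cite{BC}, and normal
vectors normalized like our $\eta_1,\eta_2$ are used in \cite{Gu}. Besides
textbook material, we quote only Proposition~\ref{p:surfacelike}, which
identifies a class of hypersurfaces excluded by hypothesis and is also quoted
in \cite{CT}.

\section{Preliminaries}

Let $\V^{m+1}$ be the cone of nonzero null vectors in Minkowski space
$\Lo^{m+2}$. Fix $w\in\V^{m+1}$ and an isometry $\Psi$ of $\R^m$ onto
$\{p\in\V^{m+1}:\la p,w\ra=1\}$. The second fundamental form of $\Psi$ is
$-\la\,,\ra w$. If $g\colon M^n\to\R^m$ is a conformal immersion, a unique
positive multiple $G$ of $\Psi\circ g$ is an isometric immersion, called the
\emph{light-cone representative} of $g$. We use the following standard facts;
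see \cite[Chapter~9]{DT19}.
\begin{itemize}
\item An isometric immersion $G\colon M^n\to\V^{m+1}$ with $\la G,w\ra>0$
represents the conformal immersion $g$ given by $\Psi\circ g=G/\la G,w\ra$. If
$M^n$ is connected and $n<m$, the inequality can be arranged by a linear
isometry, because $G$ misses some null line.
\item Conformal immersions are conformally congruent exactly when their
representatives differ by a linear isometry of $\Lo^{m+2}$.
\item The position vector $G$ is a parallel normal field, with shape operator
$A_G=-I$.
\end{itemize}

Let $f\colon M^n\to\R^{n+1}$ be a hypersurface with unit normal $N$ and shape
operator $A$. We give $M^n$ the induced metric and put $F=\Psi\circ f$. For a
function $\lambda$ on $M^n$, set $S=\Psi_*N+\lambda F$ and $B=A-\lambda I$. Then
$S$ is a unit normal field to $F$, orthogonal to $F$, and
\begin{equation}\label{e:dS}
S_*X=-F_*BX+X(\lambda)F.
\end{equation}
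We say that $f$ \emph{envelops the two-parameter congruence of hyperspheres}
$s$ if $S=s\circ\pi$ for some $\lambda$, where $\pi\colon M^n\to L^2$ is a
surjective submersion and $s$ is a space-like immersion of $L^2$ into de Sitter
space $\mathbb{S}^{n+2}_{1,1}=\{p\in\Lo^{n+3}:\la p,p\ra=1\}$. By \eqref{e:dS},
$\lambda$ is then a principal curvature of multiplicity $n-2$ with eigenbundle
$\Delta=\ker B=\ker\pi_*$. Conversely, a principal curvature of multiplicity
$n-2\geq2$ is constant along its eigenbundle, so by \eqref{e:dS} it locally
defines such a congruence.

Write $B=\bar B\circ\pi_*$ with $\bar B$ injective. Then \eqref{e:dS} gives
\begin{equation}\label{e:Bbar}
\la s_*Z,F_*Y\ra=-\la\bar BZ,Y\ra,\qquad Z\in TL,\ Y\in TM.
\end{equation}
It also shows that $F$ maps the fibre $\pi^{-1}(y)$ into the normal space
$N_sL(y)$ of $s$ in de Sitter space, which is Lorentzian of dimension $n$. The
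lines spanned by $F$ along the fibre fill an open subset of the $(n-2)$-sphere
of null lines in that space. Hence
\begin{equation}\label{e:span}
\spa F(\pi^{-1}(y))=N_sL(y).
\end{equation}

We give $L^2$ the metric induced by $s$ and write $\alpha^s$ for the second
fundamental form of $s$ in de Sitter space. The surface $s$ is
\emph{hyperbolic} or \emph{elliptic} with respect to a traceless tensor $J$ if
$J^2=I$ or $J^2=-I$, respectively, and $\alpha^s(JX,Y)=\alpha^s(X,JY)$.

The distribution $\Delta^\perp$ is \emph{umbilical} if, for each
$T\in\Gamma(\Delta)$, the form $\la\nabla_XT,Y\ra$ on $\Delta^\perp$ is a
multiple of the metric. In that case, by \cite{DFT01}, $f$ is conformally
surface-like. That is, up to a M\"obius transformation it is a cylinder or a
rotation hypersurface over a surface, or a cylinder over the cone over a
spherical surface. These hypersurfaces form the first class in Cartan's list,
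being deformed by the local isometric deformations of the surface; see
\cite{Ca17}, \cite{DT00} or \cite[Chapter~17]{DT19}. We record this as follows.

\begin{proposition}\label{p:surfacelike}
Let $f\colon M^n\to\R^{n+1}$, $n\geq5$, have a principal curvature of
multiplicity $n-2$ with eigenbundle $\Delta$. If $\Delta^\perp$ is umbilical,
then $f$ is a Cartan hypersurface on some open subset.
\end{proposition}

\section{Light-cone representatives of genuine deformations}\label{s:light}

In this section and in Section~\ref{s:red} we assume:
\begin{enumerate}
\item[(H)] $f\colon M^n\to\R^{n+1}$, $n\geq6$, has a principal curvature
$\lambda$ of multiplicity $n-2$ and is a Cartan hypersurface on no open subset,
and $\tF\colon M^n\to\V^{n+3}\subset\Lo^{n+4}$ represents a genuine conformal
deformation $\tilde f$ of $f$.
\end{enumerate}
These hypotheses pass to open subsets. To \emph{shrink} $M^n$ means to replace
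it by a suitable nonempty connected open subset. Shape operators $A_\xi$ refer
to $\tF$. Except in Lemma~\ref{l:alg}, we only use that $n\geq5$.

\subsection{Recognizing compositions}

The next lemma is proved by unrolling the envelope of a one-parameter family of
hyperplanes.

\begin{lemma}\label{l:comp}
On no open subset is there a unit normal field $\xi$ to $\tF$ such that
$\la\xi,\tF\ra=0$, the rank of $A_\xi$ is constant and at most one, and the
differential $d\xi$ vanishes on $\ker A_\xi$.
\end{lemma}

\begin{proof}
Suppose that $\xi$ exists. We claim that locally $\tF=H\circ G$, where
$G\colon M^n\to\V^{n+2}$ is isometric and $H$ is an isometric immersion of an
open subset of $\Lo^{n+3}$ into $\Lo^{n+4}$ with $\la H(y),H(y)\ra=\la y,y\ra$.
If $A_\xi=0$, then $\xi$ is constant, and we take for $H$ a linear isometry onto
$\xi^\perp$.

Otherwise $d\xi$ has rank one, so locally $\xi=c(t)$ for a curve $c$ and a
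submersion $t\colon M^n\to\R$. Differentiating $\la\tF,\xi\ra=0$ twice gives
\[
\la\tF,c'(t)\ra=0\quad\text{and}\quad
\la\tF,c''(t)\ra\,dt(X)^2=\la A_\xi X,X\ra,
\]
so $\la\tF,c''(t)\ra\neq0$. Parallel transport in the bundle $c^\perp$ gives
linear isometries $O(r)\colon\Lo^{n+3}\to c(r)^\perp$ with
$O'(r)y=-\la O(r)y,c'(r)\ra c(r)$. Define $G$ by $\tF=O(t)G$. As $O'(t)G=0$, we
have $d\tF=O(t)\,dG$, so $G$ is an isometric immersion into $\V^{n+2}$.

The function $\la O(r)y,c'(r)\ra$ vanishes at $(r,y)=(t(x),G(x))$, where its
$r$-derivative is $\la\tF,c''(t)\ra\neq0$. Its zero set is thus locally a graph
$r=r(y)$, with $r\circ G=t$. Put $H(y)=O(r(y))y$. Since $O'(r(y))y=0$, the
differential of $H$ at $y$ is $O(r(y))$, and the claim follows.

Up to a linear isometry, $G$ represents a conformal immersion into $\R^{n+1}$.
Since $f$ is nowhere a Cartan hypersurface, on some open subset $G=\Lambda F$
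for a linear isometry $\Lambda$. There $\tF=(H\circ\Lambda\circ\Psi)\circ f$.
Hence $\tilde f=h\circ f$, where $h$ is the conformal immersion represented by
$H\circ\Lambda\circ\Psi$. This contradicts (H).
\end{proof}

\subsection{The second fundamental form}

Let $\nu$ be the null normal field to $F$ with $\la\nu,F\ra=1$ and
$\la\nu,S\ra=0$, and put $\kappa=\la\alpha^F,\nu\ra$. Then
\begin{equation}\label{e:aF}
\alpha^F(X,Y)=\la BX,Y\ra S-\la X,Y\ra\nu+\kappa(X,Y)F.
\end{equation}
Define $\ha=\alpha^{\tF}-\kappa\tF$, so that $\la\ha(X,Y),\tF\ra=-\la X,Y\ra$.
Subtracting $\kappa F$ from $\alpha^F$ and $\kappa\tF$ from $\alpha^{\tF}$ changes
the Gauss equations of $F$ and $\tF$ by the same terms. Therefore
\begin{equation}\label{e:G}
\begin{aligned}
&\la\ha(X,Z),\ha(Y,W)\ra-\la\ha(X,W),\ha(Y,Z)\ra\\
&\qquad=\la BX,Z\ra\la BY,W\ra-\la BX,W\ra\la BY,Z\ra.
\end{aligned}
\end{equation}
The right-hand side is zero whenever one of the four vectors lies in $\Delta$.

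\begin{lemma}\label{l:alg}
At each point there are a unit vector $T\in\Delta$ and a null normal vector
$\tilde\nu$ such that $\ha(Y,T)=-\la Y,T\ra\tilde\nu$ for all $Y$.
\end{lemma}

\begin{proof}
Choose $X$ so that $U=\ha(X,\Delta)$ has the largest possible dimension. The
normal space has dimension $4<n$, so $\ha(X,Z)=0$ for some $Z\neq0$. By
\eqref{e:G}, the vector $\ha(Z,Z)$ is orthogonal to $U$. It is nonzero, since
its product with $\tF$ is $-\|Z\|^2$. Thus $\dim U\leq3<n-2$, and $\ha(X,T)=0$
for some unit $T\in\Delta$.

Let $Y$ be arbitrary. For small $t\neq0$ the space $\ha(X+tY,\Delta)$ contains
$\ha(Y,T)$, and by maximality it tends to $U$ as $t\to0$. Hence
$\ha(Y,T)\in U$. On the other hand, $\ha(Y,T)\in U^\perp$ by \eqref{e:G}. As the
normal space is Lorentzian, $U\cap U^\perp$ is at most a null line. Taking the
product with $\tF$ gives the stated formula.
\end{proof}

\begin{proposition}\label{p:structure}
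After shrinking $M^n$, there is a smooth null normal field $\tilde\nu$ with
$\la\tilde\nu,\tF\ra=1$ for which the Riemannian plane bundle
$P=N_{\tF}M\cap\{\tF,\tilde\nu\}^\perp$ has the following properties.
\begin{enumerate}[\rm(i)]
\item $\alpha^{\tF}(X,Y)=\gamma(X,Y)-\la X,Y\ra\tilde\nu+\kappa(X,Y)\tF$, where
$\gamma$ takes values in $P$.
\item $A_\xi\Delta=0$ for all $\xi\in P$, and $A_\xi\neq0$ if $\xi\neq0$.
\item $d\xi(T)\in P$ for all $\xi\in\Gamma(P)$ and $T\in\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take $T$ and $\tilde\nu$ from Lemma~\ref{l:alg}. Then
$\la\tilde\nu,\tF\ra=1$, and \eqref{e:G} gives
$\la\ha(T,T),\ha(X,Y)\ra=\la\ha(T,Y),\ha(X,T)\ra=0$. So $\ha$ is orthogonal to
$\tilde\nu$, and $\gamma=\ha+\la\,,\ra\tilde\nu$ takes values in $P$. The line
$\R\tilde\nu$ is the radical of the span of the image of $\ha$. Hence
$\tilde\nu$ is smooth once we shrink $M^n$ to make the dimension of that span
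constant. Note that \eqref{e:G} also holds with $\gamma$ in place of $\ha$.

For the other two parts we use the Codazzi equation in the following form. Let
$\xi,\xi'$ be an orthonormal frame of $P$, write
$\nabla^\perp\xi=\omega\tF+\psi\xi'$, and let $K$ be a subbundle of
$\ker A_\xi$. For $X,Y,Z\in\Gamma(K)$ we have $\la(\nabla_XA_\xi)Y,Z\ra=0$, hence
\begin{equation}\label{e:cod}
\omega(X)\la Y,Z\ra-\omega(Y)\la X,Z\ra
=\psi(X)\la A_{\xi'}Y,Z\ra-\psi(Y)\la A_{\xi'}X,Z\ra.
\end{equation}
If $\dim(K\cap\ker A_{\xi'})\geq2$, we can take $Y=Z$ to be a unit vector in this
intersection orthogonal to $X$, and then $\omega|_K=0$.

(ii) We first show that on no open subset is there a unit section $\xi$ of $P$
such that $A_\xi$ has constant rank at most one and $\ker A_\xi+\Delta=TM$. For
such a section, $A_\xi$ contributes nothing to \eqref{e:G}, so $A_{\xi'}$ has
rank two and kernel $\Delta$. Put $K=\ker A_\xi$. Since
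$\dim(K\cap\Delta)\geq n-3\geq 2$, we get $\omega|_K=0$. Since $K+\Delta=TM$, the
form $\la A_{\xi'}\cdot,\cdot\ra$ has rank two on $K$, and \eqref{e:cod} gives
$\psi|_K=0$. Thus $d\xi$ vanishes on $K$, contradicting Lemma~\ref{l:comp}.

Now suppose that $\gamma_T=\gamma(T,\cdot)$ is nonzero for a local section $T$
of $\Delta$. By \eqref{e:G},
\[
\gamma(X,Z)\perp\operatorname{Im}\gamma_T\quad
\text{for all $X\in TM$ and $Z\in\ker\gamma_T$.}
\]
If $\gamma_T$ were onto $P$ at some point, its $(n-2)$-dimensional kernel would
lie in the nullity of $\gamma$, which lies in $\Delta$ by \eqref{e:G}. That
kernel would then be $\Delta$, forcing $\gamma_T=0$. So
$\operatorname{Im}\gamma_T$ is spanned by a unit section $\xi$. Then $A_\xi$
vanishes on the hyperplane $\ker\gamma_T$ and $A_\xi T\neq0$, which we have just
excluded. Hence $\gamma(\Delta,\cdot)=0$.

The map $\xi\mapsto A_\xi$ on $P$ is nowhere zero by \eqref{e:G}. If it had rank
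one on an open subset, a unit section of its kernel would be of the excluded
kind. So it is injective after shrinking $M^n$.

(iii) Apply \eqref{e:cod} with $K=\Delta$. Then $\omega(T)=0$, and so
$d\xi(T)=\psi(T)\xi'$.
\end{proof}

\section{The pair $(P,D)$}\label{s:pair}

In this section $f\colon M^n\to\R^{n+1}$, $n\geq3$, is any hypersurface that
envelops a two-parameter congruence $s$. The Lorentzian bundle
$s^\perp=s_*TL\oplus N_sL$ over $L^2$ inherits a connection $\nabla^s$ from
$\Lo^{n+3}$.

A \emph{pair} $(P,D)$ on $L^2$ consists of a Riemannian plane bundle $P$ with a
metric connection $\nabla$, and an injective bundle map
$D\colon P\to\End(TL)$, $\xi\mapsto D_\xi$. For an orthonormal frame
$\xi_1,\xi_2$ of $P$ we write $D_i=D_{\xi_i}$. A pair defines a metric connection
on $s^\perp\oplus P$ by
\begin{equation}\label{e:hat}
\hat\nabla_Xe=\nabla^s_Xe-\sum_i\la e,s_*D_iX\ra\xi_i,\qquad
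\hat\nabla_X\xi=\nabla_X\xi+s_*D_\xi X,
\end{equation}
for $e\in\Gamma(s^\perp)$ and $\xi\in\Gamma(P)$. We call the pair \emph{flat} if
$\hat\nabla$ is flat.

\begin{lemma}\label{l:flat}
A pair is flat if and only if, for all $X,Y\in TL$ and $\xi\in\Gamma(P)$,
\begin{enumerate}[\rm(a)]
\item $\det D_1+\det D_2=1$,
\item $\alpha^s(X,D_\xi Y)=\alpha^s(Y,D_\xi X)$,
\item $(\nabla_XD_\xi)Y-(\nabla_YD_\xi)X=D_{\nabla_X\xi}Y-D_{\nabla_Y\xi}X$,
\item $R^P(X,Y)\xi=\sum_i\big(\la D_iX,D_\xi Y\ra-\la D_iY,D_\xi X\ra\big)\xi_i$,
\end{enumerate}
where $R^P$ is the curvature of $P$.
\end{lemma}

\begin{proof}
The curvature of $\nabla^s$ is
$R^s(X,Y)e=\la e,s_*Y\ra s_*X-\la e,s_*X\ra s_*Y$. By \eqref{e:hat}, the
$s^\perp$-component of $\hat R(X,Y)e$ is $(1-\det D_1-\det D_2)R^s(X,Y)e$, and its
vanishing is (a). The vanishing of the components of $\hat R(X,Y)\xi$ in $N_sL$,
$s_*TL$ and $P$ is (b), (c) and (d), respectively. As $\hat R(X,Y)$ is
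skew-symmetric, there are no further conditions.
\end{proof}

If the pair is flat and $M^n$ is simply connected, there is a parallel isometry
$\Phi$ of $\pi^*(s^\perp\oplus P)$ onto $M^n\times\Lo^{n+4}$, unique up to a linear
isometry. We regard $F$ as a section of $\pi^*s^\perp$.

\begin{proposition}\label{p:construct}
The map $\tF=\Phi F$ is an isometric immersion into $\V^{n+3}$, and so defines a
conformal immersion $\tilde f\colon M^n\to\R^{n+2}$ up to conformal congruence.
The congruence class of $\tilde f$ determines, up to isometry, each plane $P(y)$
with its map $D$. If no unit vector $\xi\in P$ has $D_\xi=I$, then $\tilde f$ is
a genuine conformal deformation of $f$.
\end{proposition}

\begin{proof}
Since $F$ is orthogonal to $s_*TL$ and $F_*X$ is orthogonal to $S$, we have
$\hat\nabla_XF=F_*X$. Hence $\tF_*=\Phi F_*$, which gives the first assertion.

Identify $P$ with $\Phi P$. Its elements are normal to $\tF$ and orthogonal to
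the position vector. By \eqref{e:hat} and \eqref{e:Bbar},
\begin{equation}\label{e:AD}
A_\xi=\bar BD_\xi\pi_*,\qquad \xi\in P.
\end{equation}
The normal vectors orthogonal to $\tF$ form $P\oplus\R\tF$, and $A_{\tF}=-I$. So
$P$ consists of those among them whose shape operator vanishes on $\Delta$.
Together with \eqref{e:AD}, this proves the second assertion.

Finally, suppose that $\tilde f=h\circ f$ on an open subset, and let $H$
represent $h$. Then $\tF=H\circ f$, and $H_*N$ is a unit normal field to $\tF$,
orthogonal to $\tF$, with shape operator $A$. So $\xi=H_*N+\lambda\tF$ is a unit
normal field orthogonal to $\tF$ with $A_\xi=B$. It therefore lies in $P$, and
$D_\xi=I$ by \eqref{e:AD}.
\end{proof}

We call $\tilde f$ the immersion \emph{associated} with the flat pair $(P,D)$.

\section{The Reduction}\label{s:red}

We now return to (H) and show that $\tilde f$ arises from this construction.

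\begin{proposition}\label{p:red}
After shrinking $M^n$, the hypersurface $f$ envelops a two-parameter congruence
$s$, and $\tilde f$ is associated with a flat pair $(P,D)$. Moreover:
\begin{enumerate}[\rm(i)]
\item On no open subset of $L^2$ are there a unit section $\xi$ of $P$ and a
nowhere vanishing vector field $Y$ with $D_\xi Y=0$ and $\nabla_Y\xi=0$.
\item The surface $s$ is hyperbolic or elliptic with respect to a tensor $J$,
unique up to sign, and $D(P)=\spa\{I,J\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Shrink $M^n$ so that Proposition~\ref{p:structure} applies and $S=s\circ\pi$,
where $\pi$ has connected fibres. Let $P^\perp$ be the orthogonal complement of
$P$ in $\Lo^{n+4}$, with the induced connection. Define a bundle isometry
$\tau\colon S^\perp\to P^\perp$ by
\[
\tau F_*X=\tF_*X,\qquad \tau F=\tF,\qquad \tau\nu=\tilde\nu.
\]
By \eqref{e:aF} and Proposition~\ref{p:structure}(i), the connections of
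$S^\perp$ and $P^\perp$ correspond under $\tau$ on the sections $F_*Y$ and $F$.
Both connections are metric, so their difference takes values in skew-symmetric
endomorphisms. These vanish on a hyperplane, hence are zero. Thus $\tau$ is
parallel.

The space $S^\perp$ is constant along each fibre of $\pi$, and so is $P$ by
Proposition~\ref{p:structure}(iii). Being parallel, $\tau$ is also constant
along the fibres. Hence $P$ and $\tau$ descend to $L^2$.

Let $\xi$ be a section of $P$ over $L^2$ and let $Z\in T_yL$. Differentiating
$\la\xi\circ\pi,\tF\ra=0$ shows that $d\xi(Z)$ is orthogonal to
$\tF(x)=\tau F(x)$ for every $x\in\pi^{-1}(y)$. By \eqref{e:span}, it is
orthogonal to $\tau N_sL(y)$. We can therefore write
\begin{equation}\label{e:dxi}
d\xi(Z)=\nabla_Z\xi+\tau s_*D_\xi Z
\end{equation}
with $\nabla_Z\xi\in P$ and $D_\xi\in\End(TL)$. Then \eqref{e:AD} holds by
\eqref{e:Bbar}, so $D$ is injective by Proposition~\ref{p:structure}(ii). The
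isometry $\tau\oplus\mathrm{id}\colon s^\perp\oplus P\to L^2\times\Lo^{n+4}$
carries $\hat\nabla$ to the trivial connection, and $\tF=\tau F$. So $(P,D)$ is
flat and $\tilde f$ is associated with it.

(i) For such $\xi$ and $Y$, the operator $A_\xi$ has rank one by \eqref{e:AD},
and $d(\xi\circ\pi)$ vanishes on its kernel by \eqref{e:dxi}. This contradicts
Lemma~\ref{l:comp}.

(ii) Let $N_1$ be the span of the image of $\alpha^s$. Take
$X,Z\in\Delta^\perp$ and $T\in\Gamma(\Delta)$. Both $e=F$ and $e=F_*T$ are
sections of $\pi^*N_sL$ with $\la de(X),F\ra=0$. By \eqref{e:dS}, they satisfy
$\la de(X),F_*BZ\ra=\la\alpha^s(\pi_*X,\pi_*Z),e\ra$, that is,
\[
\la X,BZ\ra=\la\alpha^s(\pi_*X,\pi_*Z),F\ra,\qquad
\la\nabla_XT,BZ\ra=\la\alpha^s(\pi_*X,\pi_*Z),F_*T\ra.
\]
If $\dim N_1\leq1$ everywhere, the second form is a multiple of the first. Then
$\Delta^\perp$ is umbilical, which Proposition~\ref{p:surfacelike} rules out. So
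$\dim N_1\geq2$ after shrinking $M^n$.

For a basis $X,Y$ of $T_yL$, the map $C\mapsto\alpha^s(X,CY)-\alpha^s(Y,CX)$
sends $\End(T_yL)$ onto $N_1$. Its kernel has dimension at most two, and
contains $I$ and, by (b), the plane $D(P)$. Hence the kernel is
$D(P)=\spa\{I,J\}$, where $J\neq0$ is traceless. After shrinking $M^n$ and
rescaling $J$, we have $J^2=I$, $J^2=-I$ or $J^2=0$.

It remains to exclude $J^2=0$. In that case choose the frame so that $D_2$ is a
multiple of $J$. By (a), $\det D_1=1$, so we may assume that $D_1=I+cD_2$. We may
also assume that $c$ vanishes nowhere or identically. Write
$\nabla\xi_1=\psi\xi_2$. The section $\eta=\xi_1-c\xi_2$ has $D_\eta=I$ and
$\nabla\eta=c\psi\,\xi_1+(\psi-dc)\xi_2$. Choose $X$ with $Y=D_2X\neq0$, so that
$D_2Y=0$. Condition (c) for $\eta$ says that
$D_{\nabla_X\eta}Y=D_{\nabla_Y\eta}X$, that is,
\[
c\psi(X)Y=c\psi(Y)(X+cY)+\big(\psi(Y)-Y(c)\big)Y.
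\]
In either case $\psi(Y)=0$. Thus $\nabla_Y\xi_2=0$, contradicting (i).
\end{proof}

\section{The Set $\Cs$}\label{s:C}

Let $s$ be hyperbolic or elliptic with respect to $J$. As in \cite{CT}, we take
$L^2$ to be the domain of \emph{conjugate coordinates} $(u,v)$, which always
exist locally. These are coordinates for which $\partial_u$ and $\partial_v$ are
eigenvectors of $J$, so that $\alpha^s(\partial_u,\partial_v)=0$. In the
hyperbolic case they are real. In the elliptic case $u=z$ and $v=\bar z$ for a
complex coordinate $z$, and all tensors are extended complex multilinearly. Put
\[
\nabla_{\partial_u}\partial_v=\Gamma^1\partial_u+\Gamma^2\partial_v,\qquad
Q(\theta)=\theta_{uv}-\Gamma^1\theta_u-\Gamma^2\theta_v
+\la\partial_u,\partial_v\ra\theta.
\]

Consider the solutions $(\varphi_1,\varphi_2)$ of
\begin{equation}\label{e:phi}
(\varphi_1)_v=2\Gamma^1\varphi_1,\qquad (\varphi_2)_u=2\Gamma^2\varphi_2.
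\end{equation}
In the hyperbolic case we require that they be real and that
\begin{equation}\label{e:hyp}
\varphi_1,\varphi_2>0\quad\text{or}\quad
0<2\varphi_1<-(2\varphi_2+1)\quad\text{or}\quad
0<2\varphi_2<-(2\varphi_1+1).
\end{equation}
In the elliptic case we require that $\varphi_2=\bar\varphi_1$ and that
\begin{equation}\label{e:ell}
\varphi_1\neq-1/2\quad\text{and}\quad 4\operatorname{Re}\varphi_1+1<0.
\end{equation}
Then $\Cs$ is the set of these solutions for which
\[
Q(\rho)=0,\qquad\text{where }\rho=\sqrt{|2(\varphi_1+\varphi_2)+1|}.
\]
This is the set of \cite{CT}, where the solutions of \eqref{e:phi} are labelled
by two functions of one variable in the hyperbolic case and by a holomorphic
function in the elliptic case.

Call a pair \emph{adapted} if $D(P)=\spa\{I,J\}$. This means that
\[
D_\xi\partial_u=\la\xi,\eta_1\ra\partial_u,\qquad
D_\xi\partial_v=\la\xi,\eta_2\ra\partial_v
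\]
for a frame $\eta_1,\eta_2$ of $P$, or, in the elliptic case, for a frame of
$P\otimes\mathbb{C}$ with $\eta_2=\bar\eta_1$. Put $a_i=\la\eta_i,\eta_i\ra$, and
abbreviate $\nabla_{\partial_u}$, $\nabla_{\partial_v}$ to $\nabla_u$, $\nabla_v$.
For an adapted pair, condition (b) of Lemma~\ref{l:flat} is automatic.
Conditions (a), (c) and (d), evaluated on $\partial_u$ and $\partial_v$, become
\begin{gather}
\la\eta_1,\eta_2\ra=1,\label{e:a}\\
\nabla_v\eta_1=\Gamma^1(\eta_2-\eta_1),\qquad
\nabla_u\eta_2=\Gamma^2(\eta_1-\eta_2),\label{e:c}\\
R^P(\partial_u,\partial_v)\xi=\la\partial_u,\partial_v\ra
\big(\la\xi,\eta_2\ra\eta_1-\la\xi,\eta_1\ra\eta_2\big).\label{e:d}
\end{gather}

\begin{proposition}\label{p:C}
The formula $a_i=1+1/(2\varphi_i)$ defines a bijection between $\Cs$ and the
isomorphism classes of flat adapted pairs for which $a_1$ and $a_2$ omit the
values $0$ and $1$. In such a pair, no unit vector $\xi$ has $D_\xi=I$.
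Furthermore, in no flat adapted pair does $a_1$ or $a_2$ vanish on an open subset.
\end{proposition}

\begin{proof}
By \eqref{e:a}, the functions $a_1,a_2$ determine the metric of $P$ in the frame
$\eta_1,\eta_2$. Assume that $a_i\neq1$ and write $a_i=1+1/(2\varphi_i)$, so that
\[
a_1a_2-1=\frac{2(\varphi_1+\varphi_2)+1}{4\varphi_1\varphi_2}.
\]
In the hyperbolic case, the metric is positive definite exactly when
$a_1a_2>1$ and some $a_i>1$. This is \eqref{e:hyp}. In the elliptic case the
condition is $|a_1|<1$, that is, $4\operatorname{Re}\varphi_1+1<0$, and
$a_1\neq0$ means that $\varphi_1\neq-1/2$.

Next we look for a metric connection satisfying \eqref{e:c}. Differentiating
$\la\eta_1,\eta_1\ra=a_1$ and \eqref{e:a} in $u$ prescribes the products of
$\nabla_u\eta_1$ with $\eta_1$ and $\eta_2$, and hence prescribes
$\nabla_u\eta_1$. The same goes for $\nabla_v\eta_2$. The two remaining
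compatibility conditions are
\[
(a_1)_v=2\Gamma^1(1-a_1),\qquad (a_2)_u=2\Gamma^2(1-a_2).
\]
These are equivalent to \eqref{e:phi}. So the connection exists exactly when
\eqref{e:phi} holds, and it is unique. In the elliptic case it is real, since
the conditions are invariant under conjugation.

It remains to interpret \eqref{e:d}. The unique section $\eta$ of $P$ with
$D_\eta=I$ is given by $\la\eta,\eta_1\ra=\la\eta,\eta_2\ra=1$. Explicitly,
\[
\eta=\frac{(a_2-1)\eta_1+(a_1-1)\eta_2}{a_1a_2-1},\qquad
1-\la\eta,\eta\ra=\frac{(a_1-1)(a_2-1)}{a_1a_2-1}
=\frac1{2(\varphi_1+\varphi_2)+1}.
\]
In particular, $\eta$ never has unit length. The section $\zeta=\rho\eta$
satisfies
\[
\la\zeta,\eta_1\ra=\la\zeta,\eta_2\ra=\rho,\qquad \la\zeta,\zeta\ra=\rho^2\pm1.
\]
Differentiating and using \eqref{e:c}, we get $\la\nabla_u\zeta,\eta_2\ra=\rho_u$
and $\la\nabla_u\zeta,\zeta\ra=\rho\rho_u$. The vector $\rho_u\eta_1$ has the same
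products with $\eta_2$ and $\zeta$, and these two form a frame because
$a_2\neq1$. Hence, and by symmetry,
\[
\nabla_u\zeta=\rho_u\eta_1,\qquad \nabla_v\zeta=\rho_v\eta_2.
\]
Using \eqref{e:c} once more,
\[
R^P(\partial_u,\partial_v)\zeta=\nabla_u(\rho_v\eta_2)-\nabla_v(\rho_u\eta_1)
=(\rho_{uv}-\Gamma^1\rho_u-\Gamma^2\rho_v)(\eta_2-\eta_1).
\]
For $\xi=\zeta$, the right-hand side of \eqref{e:d} is
$-\la\partial_u,\partial_v\ra\rho\,(\eta_2-\eta_1)$. Both sides of \eqref{e:d}
are skew-symmetric endomorphisms of a plane, so they are equal as soon as they
agree on $\zeta\neq0$. Thus \eqref{e:d} is equivalent to $Q(\rho)=0$, which
proves the first two assertions.

Finally, if some $a_i$ vanishes on an open subset, then $s$ is elliptic and
$a_1=a_2=0$ there. This gives $\rho=1$ and
$Q(\rho)=\la\partial_z,\partial_{\bar z}\ra>0$, so the pair is not flat.
\end{proof}

\section{The Classification}\label{s:class}

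We can now assemble the proof of the theorem of Chion and Tojeiro.

\begin{theorem}\label{t:main}
Let $f\colon M^n\to\R^{n+1}$, $n\geq6$, have a principal curvature of
multiplicity $n-2$ and be a Cartan hypersurface on no open subset. Suppose that
$\tilde f\colon M^n\to\R^{n+2}$ is a genuine conformal deformation of $f$. Then,
on every connected component of some open dense subset, $f$ envelops a
two-parameter congruence of hyperspheres $s\colon L^2\to\mathbb{S}^{n+2}_{1,1}$
that is hyperbolic or elliptic and has $\Cs\neq\emptyset$.

Conversely, let $f\colon M^n\to\R^{n+1}$, $n\geq3$, be simply connected and
envelop a hyperbolic or elliptic congruence $s$ with $\Cs\neq\emptyset$. Then $f$
has genuine conformal deformations in $\R^{n+2}$, parametrized by $\Cs$: each
element of $\Cs$ determines one up to conformal congruence, and distinct
elements determine noncongruent ones. Every deformation $\tilde f$ as in the
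first paragraph is obtained in this way on each of the components mentioned there.
\end{theorem}

\begin{proof}
For the converse, take an element of $\Cs$. Proposition~\ref{p:C} gives a flat
adapted pair in which no unit vector has $D_\xi=I$. By
Proposition~\ref{p:construct}, the associated immersion is a genuine conformal
deformation of $f$. Its congruence class determines $a_1$ and $a_2$, and hence
the element of $\Cs$.

Now assume (H). It suffices to prove the direct statement and the last assertion
after shrinking $M^n$. Indeed, every nonempty open subset then contains a
connected open subset on which they hold, and a maximal disjoint family of such
subsets has dense union.

By Proposition~\ref{p:red}, we may assume that $s$ is hyperbolic or elliptic and
that $\tilde f$ is associated with a flat adapted pair. Suppose that $a_1=1$ on
an open subset. Then $s$ is hyperbolic, and by \eqref{e:a} and \eqref{e:c},
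\[
\la\nabla_u\eta_1,\eta_1\ra=0,\qquad
\la\nabla_u\eta_1,\eta_2\ra=-\la\eta_1,\nabla_u\eta_2\ra=\Gamma^2(1-a_1)=0.
\]
So $\nabla_u\eta_1=0$. A unit section $\xi$ orthogonal to $\eta_1$ then has
$\nabla_u\xi=0$ and $D_\xi\partial_u=0$, contradicting
Proposition~\ref{p:red}(i). The same argument applies to $a_2$. By the last
assertion of Proposition~\ref{p:C}, we can now shrink $M^n$ so that $a_1$ and
$a_2$ omit the values $0$ and $1$. The pair then corresponds to an element of
$\Cs$, and $\tilde f$ is the deformation determined by that element.
\end{proof}

\subsection{Dimension five}

The bound $n\geq6$ was used only in Lemma~\ref{l:alg}, and it can be lowered.

\begin{proposition}
Theorem~\ref{t:main} also holds for $n=5$.
\end{proposition}

\begin{proof}
We show that the conclusion of Lemma~\ref{l:alg} holds after shrinking $M^5$.
For a normal vector $\theta$, put
\[
E_\theta=\{Z:\ha(Y,Z)=-\la Y,Z\ra\theta\ \text{for all }Y\}.
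\]
The proof of the lemma works at a point unless $\dim\ha(X,\Delta)=3$ for all $X$
in a nonempty open subset of the tangent space. For each such $X$, choose
$Z\neq0$ with $\ha(X,Z)=0$. Then $Z\perp X$, and by \eqref{e:G} the values of
$\ha(\cdot,Z)$ lie in the line $\ha(X,\Delta)^\perp$. So $Z$ belongs to some
$E_\theta$. The nonzero spaces $E_\theta$ are mutually orthogonal, hence finite
in number. Since finitely many hyperplanes cannot cover an open set, one of
these spaces has dimension at least two.

For orthonormal $Z_1,Z_2$ in that space and $T\in\Delta$, equation \eqref{e:G}
gives
\[
\la\theta,\theta\ra=\la BZ_1,Z_1\ra\la BZ_2,Z_2\ra-\la BZ_1,Z_2\ra^2,\qquad
\la\theta,\theta\ra\la Z_2,T\ra=0.
\]
If $E_\theta\cap\Delta\neq0$, then $\theta$ is null and the conclusion of
Lemma~\ref{l:alg} holds. Otherwise $\la\theta,\theta\ra\neq0$ and
$E_\theta=\Delta^\perp$.

The points where $\Delta^\perp\subset E_\theta$ for some $\theta$ form a closed
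set, and at them $\Delta^\perp=E_\theta$ by the same equations. It remains to
see that this set has empty interior. On its interior, $\theta$ is smooth and
$\beta=\ha+\la\,,\ra\theta$ has nullity $\Delta^\perp$. Let
$X,Y\in\Gamma(\Delta^\perp)$ and $T\in\Gamma(\Delta)$. By \eqref{e:dS} we have
$\nabla^\perp\nu=-d\lambda\,S$, so the Codazzi equation of $F$ for $\nu$ gives
$(\nabla_T\kappa)(X,Y)=(\nabla_X\kappa)(T,Y)$. The Codazzi equation of $\tF$ then
gives $(\nabla_T\ha)(X,Y)=(\nabla_X\ha)(T,Y)$, that is,
\[
\beta(T,\nabla_XY)=\la X,Y\ra\nabla^\perp_T\theta.
\]
As $\beta$ has no nullity on $\Delta$, the $\Delta$-component of $\nabla_XY$ is
$\la X,Y\ra$ times a fixed vector. So $\Delta^\perp$ is umbilical there, which
Proposition~\ref{p:surfacelike} rules out.
\end{proof}

\end{document}
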